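\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\art}{\operatorname{art}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}

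\begin{document}

\title{Minimal fields of definition of singular Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and Sch\"utt proved that an Enriques surface $Y$ covered by a singular K3 surface of discriminant $d$ has a model over the ring class field $H(d)$.
We descend $Y$ to an explicit subfield $F(Y)$ of index $1,2,3,4$ or $6$.
This is optimal: for almost all $Y$, it is the smallest field of definition.
In general the degree of $F(Y)$ over the field of moduli is at most $1728$, and this bound is attained.
We also characterise all fields of definition of $Y$ and show that there need not be a smallest one.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with complex multiplication (CM) has a smallest field of definition, and class field theory tells us what it is.
This paper treats the corresponding question for \emph{singular Enriques surfaces}, the Enriques surfaces $Y$ whose K3 cover $X$ has Picard number $20$.

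Let $d<0$ be the discriminant of $X$ and $K=\Q(\sqrt d)$.
Hulek and Sch\"utt showed that $Y$ has a model over the ring class field $H(d)$ \cite[Thm.~1.1]{HS}.
They find a model of $X$ over which all of $\NS(X)$ is defined, so that every involution descends.
By \cite[Thm.~2]{S-NS}, a field with this property generates together with $K$ an extension of $H(d)$.
Hence this approach can at best gain a factor of two.

We shall see that the relevant invariant is not the transcendental lattice $T(X)$, but a twisted version of it.
Let $\alpha_Y\in\Br(X)[2]=\Hom(T(X),\Z/2\Z)$ be the pull-back of the generator of $\Br(Y)\cong\Z/2\Z$.
Halving the intersection form on its kernel gives an integral lattice of rank two,
\[
T(Y)=\ker(\alpha_Y)(1/2).
\]
We call $T(Y)$ \emph{primitive} if the greatest common divisor of the squares of its vectors is $1$ or $2$.
Unless $X$ is a Kummer surface, this just says that $T(X)$ is primitive as an even lattice. Put
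\[
H_Y=\begin{cases}
H(d/4), & \text{if $X$ is Kummer and $\alpha_Y=0$;}\\
H(d)^{[\p]}, & \text{if $d\equiv 8,12 \bmod 16$;}\\
H(d), & \text{otherwise.}
\end{cases}
\]
In the second case, $H_Y$ is the subfield of index two fixed by the class of the prime ideal $\p$ above $2$.
A primitive $T(Y)$ defines an ideal class, hence an element $[T(Y)]\in\Gal(H_Y/K)$ (see \ref{ss:field}).
With $c$ denoting complex conjugation, we define
\[
F(Y)=\begin{cases}
\text{the fixed field of the involution $[T(Y)]\circ c$ of $H_Y$}, & \text{if $T(Y)$ is primitive;}\\
H_Y, & \text{otherwise.}
\end{cases}
\]
This field depends only on the pair $(X,\alpha_Y)$.
Its index in $H(d)$ is $1,2,3,4$ or $6$, and each value occurs infinitely often (Remark \ref{Rem:occur}).

\begin{Theorem}
\label{thm}
Every singular Enriques surface $Y$ admits a model over $F(Y)$.
\end{Theorem}

Any field of definition contains the \emph{field of moduli} $M(Y)$, the fixed field of all $\sigma\in\Gal(\bar\Q/\Q)$ with $Y^\sigma\cong Y$.
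Comparing the two fields shows that Theorem \ref{thm} is optimal.

\begin{Theorem}
\label{thm:opt}
\begin{enumerate}[(i)]
\item
Let $(X,\alpha)$ run through the pairs arising from singular Enriques surfaces.
Among the finitely many surfaces $Y$ with a given pair, the proportion of those with $M(Y)=F(Y)$ tends to $1$ as $|d|\to\infty$.
Such a surface has a model over a number field $L$ if and only if $L\supset F(Y)$.
\item
Every singular Enriques surface satisfies $[F(Y):M(Y)]\leq 1728$.
Infinitely many of them attain equality and have a model over $M(Y)$.
\end{enumerate}
\end{Theorem}

Thus, for all but finitely many pairs $(X,\alpha)$, Theorem \ref{thm} gives the smallest field over which all the associated Enriques surfaces are defined.
One might hope that each individual surface descends to its field of moduli. This is false:

\begin{Theorem}
\label{thm:no}
There is a singular Enriques surface with models over two number fields, but with no model over their intersection.
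In particular, it is not defined over its field of moduli.
\end{Theorem}

All three theorems rest on Proposition \ref{Prop:crit}, a necessary and sufficient condition for an arbitrary number field to be a field of definition of $Y$.

The closest work after \cite{HS} concerns K3 surfaces.
Valloni \cite{V2} combined the main theorem of CM with the Torelli theorem to descend K3 surfaces with CM by a maximal order to abelian extensions of the CM field. For singular K3 surfaces he recovers $H(d)$.
Taelman \cite{Ta} classified the models of a CM K3 surface over extensions of the CM field through their Galois representations.
Our descent argument adapts these ideas to Enriques surfaces and to fields not containing $K$.
Fields of moduli of singular K3 surfaces were studied by Laface \cite{La} and Valloni \cite{V1}.
The Galois action on Enriques quotients and their Brauer classes was used by Skorobogatov and Valloni \cite{SkV}.

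Section \ref{s:lat} sets up the lattices, and Section \ref{s:desc} derives the criterion.
Theorem \ref{thm} is proved in Section \ref{s:F} by a local computation and by lifting certain subgroups of an orthogonal group over $\F_2$ to isometries of $\Num(Y)$.
Sections \ref{s:opt} and \ref{s:obs} contain the proofs of Theorems \ref{thm:opt} and \ref{thm:no}.

\section{Lattices of singular Enriques surfaces}
\label{s:lat}

Number fields are subfields of $\bar\Q\subset\C$, and $G_L=\Gal(\bar\Q/L)$.
Singular K3 surfaces and their automorphisms are defined over $\bar\Q$ (see \cite[\S\S2, 3]{HS}), so we regard $X$ and $Y$ as surfaces over $\bar\Q$.
For a lattice $R$ we write $R_p=R\otimes\Z_p$ and $\hat R=R\otimes\hat\Z$.
Root lattices are positive definite, and $\langle n_1,\dots,n_r\rangle$ denotes a diagonal lattice.

\subsection{The period lattice}
\label{ss:I}

We recall some facts from \cite{Na} in the form given to them by Allcock \cite{Al}.
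Let $\tau$ be the covering involution of $X\to Y$ and $\Lambda=H^2(X,\Z(1))$.
The invariant lattice of $\tau$ is $E(2)$, where $E=\Num(Y)\cong U+E_8(-1)$.
The anti-invariant lattice is $N\cong U+E(2)$.
If $e,f$ is the standard basis of the summand $U$, then
\[
\varepsilon: N\to\Z/2\Z,\;\;\; x\mapsto x\cdot(e+f)
\]
is canonical, because its kernel is generated by the vectors of square $2$ modulo $4$.
The lattice
\[
I=\ker(\varepsilon)(1/2)\cong\langle 1,-1\rangle+E
\]
is odd and unimodular of signature $(2,10)$.
Conversely $N=I+\Z\frac w2$ as a group, for any characteristic vector $w$ of $I$.
Hence $O(N)=O(I)$ and $O(\hat N)=O(\hat I)$.

The gluing in $\Lambda$ identifies the discriminant group of $N$ with
\[
\bar E=E/2E,\;\;\; q(x)=x^2/2 \bmod 2.
\]
Since $2N^\vee$ is the even sublattice of $I$, we can also view $\bar E$ as the subquotient $w^\bot/w$ of $I/2I$, with the same formula for $q$.
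Thus $O(\hat I)$ acts on $\bar E$.
So does the group $O^+(E)$ of isometries preserving the positive cone, and $O^+(E)\to O(\bar E)$ is surjective.
We call a subgroup of $O(\bar E)$ \emph{liftable} if it is the isomorphic image of a subgroup of $O^+(E)$.
This property passes to subgroups and to conjugates.

\subsection{The transcendental lattice}
\label{ss:T}

By a theorem of Beauville \cite{Be}, in the formulation of \cite[\S2]{SkV}, the class $\alpha_Y$ is the restriction of $\varepsilon$ to $T(X)$.
Putting $V=T(X)\otimes\Q$, we obtain
\[
T:=T(Y)=I\cap V.
\]
The Hodge structure amounts to an orientation of $V$.
Let $D=-\det T$ if $T$ is even and $D=-4\det T$ if $T$ is odd.

\begin{Lemma}
\label{Lem:table}
Exactly one of the following cases occurs:
$$
\begin{array}{lcccc}
\hline
X & \alpha_Y & T & \det T & D\\
\hline
d\equiv 1\bmod 8 & \neq 0 & \text{odd} & |d| & 4d\\
d \text{ even, not Kummer} & 0 & \text{odd} & |d|/4 & d\\
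\text{Kummer} & \neq 0 & \text{even} & |d| & d\\
\text{Kummer} & 0 & \text{even} & |d|/4 & d/4\\
\hline
\end{array}
$$
\end{Lemma}

\begin{proof}
The projection $T(X)/2T(X)\to U/2U$ respects the quadratic form $x^2/2 \bmod 2$.
If $d$ is odd, the source is non-degenerate and the map is an isomorphism. This gives the first row.
Recall that $X$ is Kummer if and only if all squares in $T(X)$ are divisible by $4$ \cite{SI}. This gives the last two rows.
In the remaining case the image is the line spanned by $e+f$, on which $\varepsilon$ vanishes.
\end{proof}

We have $H(4d)=H(d)$ for $d\equiv1\bmod 8$, and Kummer surfaces have $d\equiv 0,4\bmod 16$.
Hence the definition of $H_Y$ can be restated as
\begin{equation}
\label{eq:HY}
H_Y=\begin{cases}
H(D)^{[\p]}, & \text{if $T$ is odd and $\det T\equiv 1,2\bmod 4$;}\\
H(D), & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Gluing}
\label{ss:glue}

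Let $S=T^\bot\subset I$. As $I$ is unimodular, it identifies
\[
A:=T^\vee/T\cong S^\vee/S,
\]
reversing the sign of the bilinear forms with values in $\Q/\Z$.
By the Torelli theorem and the surjectivity of the period map \cite[Thm.~2]{Al}, isomorphism classes of singular Enriques surfaces correspond bijectively to isomorphism classes of the following data:
\begin{itemize}
\item an oriented positive definite lattice $T$ of rank $2$;
\item a negative definite lattice $S$ of rank $10$ without vectors of square $-1$;
\item a \emph{gluing map}, i.e.~an anti-isometry $T^\vee/T\to S^\vee/S$ such that the resulting unimodular overlattice of $T+S$ is odd.
\end{itemize}
Descriptions of this kind in terms of $N$ underlie the enumerations in \cite{Oh} and \cite{ShV}.

\section{Galois descent}
\label{s:desc}

\subsection{Complex multiplication}
\label{ss:CM}

Each $\sigma\in G_\Q$ induces an isometry
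\[
\sigma_*:H^2(X,\hat\Z(1))\to H^2(X^\sigma,\hat\Z(1))
\]
which respects the N\'eron-Severi groups and the ample cones.
Let $\A_f$ and $\A_{K,f}$ denote the finite ad\`eles of $\Q$ and $K$, and let $\art$ be the Artin map of $K$.
The Hodge endomorphisms make $V$ a line over $K$. We write $\hat V=V\otimes\A_f$.

\begin{Theorem}[Rizov \cite{Ri}; see also {\cite[Cor.~4.4]{MP}}, \cite{V1}]
\label{Thm:CM}
Let $\sigma\in G_K$ and $s\in\A_{K,f}^\times$ with $\sigma|_{K^{\rm ab}}=\art(s)$.
Then there is a Hodge isometry $h:T(X^\sigma)_\Q\to V$ such that $h\circ\sigma_*$ is multiplication by $s/\bar s$ on $\hat V$.
\end{Theorem}

Of the two conjugate actions of $K$ on $V$, we always use the one for which this formula holds.

Let $H_\infty$ be the union of all ring class fields of $K$.
Its Galois group over $K$ is $\A_{K,f}^\times/K^\times\A_f^\times$, and $c$ acts on this group by inversion.
On the other hand, $s\mapsto s/\bar s$ identifies $\A_{K,f}^\times/\A_f^\times$ with $SO(\hat V)$ and $K^\times/\Q^\times$ with $SO(V)$, by Hilbert 90.
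Any reflection $r\in O(V)$ acts on $SO(\hat V)$ by inversion.
Consider the group $O'(\hat V)=SO(\hat V)\rtimes\langle r\rangle$ of isometries with the same determinant at all primes.
We obtain a continuous surjective homomorphism
\[
\rho:O'(\hat V)\to\Gal(H_\infty/\Q),\;\;\; s/\bar s\mapsto\art(s),\;\; r\mapsto c.
\]
It has kernel $SO(V)$ and does not depend on $r$.

\begin{Lemma}
\label{Lem:rec}
Let $\sigma\in G_\Q$.
As $h$ runs through the Hodge isometries $T(X^\sigma)_\Q\to V$, the maps $h\circ\sigma_*$ run through $\rho^{-1}(\sigma|_{H_\infty})$.
\end{Lemma}

\begin{proof}
The Hodge isometries of $V$ form the group $SO(V)=\ker\rho$, so it suffices to find one suitable $h$.
For $\sigma\in G_K$ this is Theorem \ref{Thm:CM}.
Otherwise write $\sigma=c\sigma_0$ and choose $h_0$ for $\sigma_0\in G_K$.
Up to sign, $c_*$ is induced by the antiholomorphic bijection $X^{\sigma_0}(\C)\to X^\sigma(\C)$.
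So it is an integral isometry which reverses the orientation of the transcendental lattices.
Hence $h=r\circ h_0\circ c_*^{-1}$ is a Hodge isometry, and $\rho(h\sigma_*)=\rho(r)\rho(h_0\sigma_{0*})=\sigma|_{H_\infty}$.
\end{proof}

\subsection{A criterion for fields of definition}

Consider the compact group
\[
\Gamma=\{(u,g)\in O(\hat T)\times O(S):\; u\in O'(\hat V),\;\; u \text{ and } g \text{ agree on } A\}\subset O(\hat I).
\]
Note that $O(S)$ is the finite group of integral isometries.
We define $\rho$ on $\Gamma$ through the first component. Its kernel is finite, since it lies in $SO(T)\times O(S)$.

\begin{Proposition}
\label{Prop:crit}
The field of moduli $M(Y)$ is the fixed field of $\rho(\Gamma)$ in $H_\infty$.
The surface $Y$ has a model over a number field $L$ if and only if there are continuous homomorphisms
\[
\phi:G_L\to\Gamma/\{\pm1\},\;\;\;\;\psi:G_L\to O^+(E)
\]
which induce the same action on $\bar E$ and satisfy $\rho(\phi(\sigma))=\sigma|_{H_\infty}$ for all $\sigma\in G_L$.
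Here $O^+(E)$ is discrete.
\end{Proposition}

\begin{proof}
Let $\mA=\Gamma\times_{O(\bar E)}O^+(E)$.
By gluing, this is the group of isometries of $\hat\Lambda$ which commute with $\tau$, preserve $\NS(X)$ and its positive cone, and act on $\hat V$ through $O'(\hat V)$.
The involution $\tau$ is the element $(-1,1)$.
Let $\mA_0\subset\mA$ be the stabiliser of the ample cone.

The Weyl group $W$ of $X$ acts simply transitively on the chambers of the positive cone.
So for $\gamma\in\mA$ there is a unique $v\in W$ such that $v\gamma$ preserves the ample cone.
As $\tau v\tau^{-1}$ has the same property, $v$ commutes with $\tau$.
Therefore $\mA=(W\cap\mA)\rtimes\mA_0$.
The projection $\kappa:\mA\to\mA_0$ fixes $\tau$, and $\rho\circ\kappa=\rho$.
It is continuous because it is the identity on the open subgroup $\mA_0$.

Fix $\sigma\in G_\Q$.
We claim that $\eta\mapsto\eta_*\circ\sigma_*$ is a bijection from the isomorphisms $\eta:X^\sigma\to X$ with $\eta\tau^\sigma=\tau\eta$ onto the elements $\gamma\in\mA_0$ with $\rho(\gamma)=\sigma|_{H_\infty}$.
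The map is well defined by Lemma \ref{Lem:rec}.
Conversely, given $\gamma$, the isometry $\gamma\sigma_*^{-1}$ of $\hat\Z$-lattices is rational on the N\'eron-Severi group.
By Lemma \ref{Lem:rec}, it is a rational Hodge isometry on the transcendental part.
Hence it is an integral Hodge isometry.
It respects the ample cones and the involutions, so the Torelli theorem shows that it comes from a unique $\eta$. This proves the claim.

The isomorphisms $Y^\sigma\to Y$ thus correspond to the elements of $\mA_0/\langle\tau\rangle$ above $\sigma|_{H_\infty}$.
Since $O^+(E)\to O(\bar E)$ is onto, we have $\rho(\mA_0)=\rho(\mA)=\rho(\Gamma)$. This proves the first statement.

The identity
\[
(\eta\circ\eta'^{\,\sigma})_*\circ(\sigma\sigma')_*=(\eta_*\sigma_*)\circ(\eta'_*\sigma'_*)
\]
shows that a family of isomorphisms $Y^\sigma\to Y$ $(\sigma\in G_L)$ satisfies the cocycle condition exactly when the corresponding map $G_L\to\mA_0/\langle\tau\rangle$ is a homomorphism.
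A model of $(X,\tau)$ over a finite extension $L_1/L$ gives a continuous homomorphism of this kind on $G_{L_1}$.
As $\rho$ has discrete kernel, a homomorphism on $G_L$ is continuous if and only if it agrees with the given one on an open subgroup.
This is Weil's condition for the descent datum on the projective surface $Y$ to be effective.

Hence $Y$ has a model over $L$ if and only if the restriction $G_L\to\Gal(H_\infty/\Q)$ lifts to a continuous homomorphism into $\mA_0/\langle\tau\rangle$.
Thanks to $\kappa$, we can replace $\mA_0$ by $\mA$.
A lift to $\mA/\langle\tau\rangle$ is the same as a pair $(\phi,\psi)$.
\end{proof}

\begin{Corollary}
\label{Cor:crit}
Let $\Gamma'\subset\Gamma$ be an open subgroup with $\Gamma'\cap\ker\rho\subset\{\pm1\}$ and with liftable image in $O(\bar E)$.
Then $Y$ has a model over the fixed field of $\rho(\Gamma')$.
\end{Corollary}

\begin{proof}
The image of $\Gamma'$ in $\Gamma/\{\pm1\}$ is compact, and $\rho$ maps it isomorphically onto $\rho(\Gamma')$.
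The inverse gives $\phi$, and composing with a lifting gives $\psi$.
\end{proof}

\section{Models over subfields of the ring class field}
\label{s:F}

We apply the criterion to the open normal subgroup $\Gamma_0=\ker(\Gamma\to O(S))$.
It consists of the isometries of $\hat T$ in $O'(\hat V)$ which act trivially on $A$.

\subsection{The field $F(Y)$}
\label{ss:field}

The order $\OO_D$ of discriminant $D$ preserves $T$.
If $T$ is primitive, then it is an invertible $\OO_D$-module by the classical theory of binary forms.
We let $[T]\in Cl(D)\cong\Gal(H(D)/K)$ be its class.
In other words, $[T]=\art(t)$ if $\hat T=\hat\OO_D\,tv$ with $t\in\A_{K,f}^\times$ and $v\in V$.

\begin{Lemma}
\label{Lem:F}
The fixed field of $\rho(\Gamma_0)$ is $F(Y)$.
\end{Lemma}

\begin{proof}
Let $n=\det T$ and $\delta=\sqrt{-n}$.
If $Q$ is a Gram matrix of $T$, then $\delta$ acts as $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)Q$.
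Thus $\delta T^\vee=T$.
Hence a rotation $u$ of $V\otimes\Q_p$ preserves $T_p$ and is trivial on $T_p^\vee/T_p$ if and only if
\begin{equation}
\label{eq:u}
\frac{u-1}\delta\, T_p\subset T_p.
\end{equation}
Write $\OO_D=\Z[\omega]$ with $\omega-\bar\omega=\sqrt D$, taking $\omega=\delta$ if $T$ is odd.
Then $u=s/\bar s$ where $s=x+y\omega$ and $x,y\in\Z_p$ are coprime.
We find that $(u-1)/\delta$ equals $y/\bar s$ for even $T$ and $2y/\bar s$ for odd $T$.

If $s$ is a unit of $\OO_D\otimes\Z_p$, then \eqref{eq:u} holds.
If not, then $p\mid s\bar s$, and so $y$ is a unit.
Taking norms, we see that \eqref{eq:u} then requires $p=2$ and $T$ odd.
In this case $T_2$ is freely generated over $\Z_2[\delta]$ by any vector of odd square.
So \eqref{eq:u} says that $2s/(s\bar s)\in\Z_2[\delta]$, i.e.~$x^2+ny^2\equiv2\bmod 4$.
Such $s$ exist exactly if $n\equiv1,2\bmod4$, and then they are the local generators of $\p$.
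By \eqref{eq:HY}, the fixed field of $\rho(\Gamma_0\cap SO(\hat V))$ is $H_Y$.

An isometry of $T_p$ of determinant $-1$ is the reflection $r_z$ in some primitive vector $z\in T_p$.
We have $(r_z-1)T_p^\vee=(2/z^2)\Z_pz$.
So $r_z$ is trivial on $T_p^\vee/T_p$ if and only if $z^2$ divides $2$.
Such vectors exist for all $p$ if and only if $T$ is primitive.
In that case we can take the components of the generator $tv$ of $\hat T$.
Since $r_{tv}=(t/\bar t\,)\,r_v$, this element of $\Gamma_0$ has image $[T]\circ c$.
\end{proof}

\subsection{Lifting isometries modulo two}

\begin{Lemma}
\label{Lem:lift}
For every plane $P\subset\bar E$, the group
\[
O_P=\{g\in O(\bar E):\;(g-1)\bar E\subset P\}
\]
is liftable.
\end{Lemma}

\begin{proof}
We bound $|O_P|$ by means of Wall's parametrisation of isometries \cite{Wa}.
For $g\in O_P$ put $P'=(g-1)\bar E$.
Since $\ker(g-1)=P'^\bot$, the formula $\beta((g-1)x,y)=x\cdot y$ defines a non-degenerate bilinear form on $P'$.
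The pair $(P',\beta)$ determines $g$, and $q(gx)=q(x)$ gives $\beta(y,y)=q(y)$ on $P'$.

There is one such pair with $P'=0$, and one with $\dim P'=1$ for each $y\in P$ with $q(y)=1$.
On $P$ itself, exactly two bilinear forms satisfy $\beta(y,y)=q(y)$, and we count the non-degenerate ones.
This gives the bounds in the following table.
$$
\begin{array}{cccc}
\hline
q|_P & \text{bound for } |O_P| & P & \text{subgroup of } O^+(E)\\
\hline
x^2+xy+y^2 & 1+3+2 & A_2/2A_2 & W(A_2)\\
xy & 1+1+0 & U/2U & \langle r_{e-f}\rangle\\
x^2+y^2 & 1+2+1 & A_1^2/2A_1^2 & W(A_1^2)\\
0 & 1+0+1 & 2D_4^\vee/2D_4 & \{\pm1\}\subset W(D_4)\\
\hline
\end{array}
$$
Here $U$ is the summand of $E=U+E_8(-1)$, and the root lattices are given by subdiagrams of $E_8$.
By Witt's theorem, we may assume that $P$ is the plane in the third column.
The group in the last column then injects into $O_P$. For the last row, note that $g=-1\in W(D_4)$ satisfies $(g-1)E=2D_4^\vee$.
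In each case the order of the group equals the bound, so it maps isomorphically onto $O_P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Let $g\in\Gamma_0$ and let $x$ lie in the even sublattice of $\hat I$.
Then $(g-1)x$ lies in the even sublattice of $\hat T$, whose image in $\bar E$ is contained in a plane $P$.
So $\Gamma_0$ maps into $O_P$, and its image is liftable by Lemma \ref{Lem:lift}.
If $\rho$ is injective on $\Gamma_0$, the theorem follows from Corollary \ref{Cor:crit} and Lemma \ref{Lem:F}.

Otherwise some $\zeta\in SO(T)$ of order $2$ or $3$ acts trivially on $A$.
In the first case $2A=0$, so $T$ is $\langle1,1\rangle$, $\langle1,2\rangle$ or $\langle2,2\rangle$.
In the second case $T$ is a multiple of $A_2$ and $\det T$ divides $\det(\zeta-1)=3$, so $T=A_2$.
By Lemma \ref{Lem:table}, the two odd lattices would give $d=-4,-8$. These K3 surfaces have no Enriques involution \cite{Se}.

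For $T=\langle2,2\rangle$ or $A_2$, consider the singular K3 surface with transcendental lattice $T$.
It has a model over $\Q$ whose N\'eron-Severi group is defined over $\Q$ \cite[\S10]{S-NS}.
The Galois representation on $\hat T$ is then trivial on $A$.
By Lemma \ref{Lem:rec}, it is a continuous homomorphism $\phi:G_\Q\to\Gamma_0$ with $\rho(\phi(\sigma))=\sigma|_{H_\infty}$.
Since the image of $\Gamma_0$ is liftable, Proposition \ref{Prop:crit} gives a model of $Y$ over $\Q$. \qed

\begin{Corollary}
Let $X$ be a singular K3 surface with primitive transcendental lattice and
\[
-d\in\{7,12,28\}\cup\{20,24,36,40,52,72,88,100,148,232\}.
\]
Then every Enriques quotient of $X$ has a model over $\Q$.
\end{Corollary}

\begin{proof}
The first three discriminants have class number one.
The others have class number two and are congruent to $8$ or $12$ modulo $16$.
So $H_Y=K$ and $F(Y)=\Q$.
\end{proof}

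Individual Enriques surfaces over $\Q$ with these discriminants appear in \cite[\S6.5]{HS}.

\section{Comparison with the field of moduli}
\label{s:opt}

By Proposition \ref{Prop:crit} and Lemma \ref{Lem:F}, the extension $F(Y)/M(Y)$ is Galois with group $\rho(\Gamma)/\rho(\Gamma_0)$.
If $O(S)=\{\pm1\}$, then $\Gamma=\pm\Gamma_0$ and hence $M(Y)=F(Y)$.

\subsection{Proof of Theorem \ref{thm:opt} (i)}
\label{ss:most}

We use the following theorem of Einsiedler, Margulis, Mohammadi and Venkatesh \cite[\S3]{EMMV}.
For any sequence of pairwise non-similar positive definite integral lattices of fixed rank at least $3$, their genera equidistribute with respect to the Haar probability measure on the space of similarity classes of real lattices.

The lattices with an isometry other than $\pm1$ form a closed subset of measure zero in this space.
The natural weights $1/|O(S)|$ on a genus are bounded below in rank $10$.
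A lattice of rank $10$ whose discriminant group has at most two generators is not a proper multiple of an integral lattice.
So two such lattices with different determinants are not similar. We conclude:
\begin{equation}
\label{eq:most}
\parbox{0.85\textwidth}{in a genus of such lattices, the proportion of classes $S$ with $O(S)=\{\pm1\}$ tends to $1$, uniformly as the determinant tends to infinity.}
\end{equation}

Now fix $(X,\alpha)$, and with it $T$.
By \cite{SI}, the isomorphism class of this pair is given by the oriented lattice $T(X)$ together with its sublattice $\ker\alpha$.
Consider a genus which contains the lattice $S$ of some surface with this pair.
Its determinant is at least $|d|/4$.
For $S'$ in the genus, let $\nu$ be the number of gluing maps between $T$ and $S'$ for which $I\cap V\subset N\cap V$ is isomorphic to $\ker\alpha\subset T(X)$.
An isometry $\hat S\cong\hat S'$ transports gluing maps without changing $\hat T\subset\hat I\subset\hat N$.
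Hence $\nu$ depends only on the genus.

By \ref{ss:glue}, each class $S'$ contributes at most $\nu$ surfaces.
A class with $O(S')=\{\pm1\}$ has no vector of square $-1$, since such a vector would define a reflection.
It therefore contributes at least $\nu/|SO(T)\times O(S')|\geq\nu/12$ surfaces, all with $M(Y)=F(Y)$.
Applying \eqref{eq:most} to each genus proves the claim. \qed

\begin{Remark}
\label{Rem:occur}
Every positive definite lattice $T$ of rank two and large determinant occurs with $\alpha_Y=0$.
Indeed, $T$ glues to $T(-1)+\langle-1\rangle^8$.
By \eqref{eq:most} we can replace this lattice by some $S$ in its genus without vectors of square $-1$.
As $S$ is odd, $T$ contains no characteristic vector of $I$, so $N\cap V=I\cap V$.
In particular, $[H(d):F(Y)]$ takes each of the values $1,2,3,4,6$ infinitely often.
\end{Remark}

\subsection{Abelian quotients}

Let $G\subset O(S)$ be the image of the subgroup $\Gamma^+\subset\Gamma$ of elements with determinant $1$ on $\hat T$.

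\begin{Proposition}
\label{Prop:ab}
Every abelian quotient of $G$ has order at most $1728$.
\end{Proposition}

For a finite group $B$, let $a(B)$ be the largest order of an abelian subquotient.
This number does not increase on passing to subgroups, and $a(B_1\times B_2)\leq a(B_1)a(B_2)$.

\begin{Lemma}
\label{Lem:irr}
Let $B\subset\GL_n(\Q)$ be a finite irreducible nilpotent group of class at most two.
Then $a(B)\leq2^n$ unless $B\cong\Z/6\Z$.
If $B$ has odd order, then $a(B)\leq3^{\lfloor n/2\rfloor}$.
\end{Lemma}

\begin{proof}
The centre of $B$ is cyclic, say of order $z$.
The complex constituents of the representation are faithful and Galois conjugate.
Since the class is at most two, their degree $k$ satisfies $|B|=k^2z$.
We have $n\geq k\varphi(z)$, where $\varphi$ is Euler's function. Every prime factor of $k$ divides $z$.

If $k=1$, we use that $z\leq2^{\varphi(z)}$ for $z\neq6$, and that $z\leq3^{\lfloor\varphi(z)/2\rfloor}$ for odd $z$.
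If $k>1$, then $B$ is not abelian, so $a(B)\leq k^2z/2$.
For $z=2$, the degree $k$ is a power of $2$, and $k^2\leq2^k$.
For $z\geq3$ we obtain
\[
k^2z/2\leq\tfrac34k^2\,2^{\varphi(z)}\leq4^{k-1}2^{\varphi(z)}\leq2^{k\varphi(z)}.
\]
If moreover $|B|$ is odd, then $a(B)\leq k^2z/3\leq3^{k-1}3^{\varphi(z)/2}\leq3^{k\varphi(z)/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:ab}]
Among the subgroups of $G$ with largest abelianisation, choose $B$ of minimal order.
No proper subgroup maps onto the abelianisation of $B$.
So the commutator subgroup lies in the Frattini subgroup, and $B$ is nilpotent.
By an observation of Thompson (see \cite[\S1]{GK}), a $p$-group whose proper subgroups all have smaller abelianisation has class at most two.
This applies to each Sylow subgroup of $B$, so $B$ has class at most two.
We show that $a(B)\leq1728$.

Let $B_2$ be the Sylow $2$-subgroup of $B$.
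We decompose $S\otimes\Q$ into the eigenspaces $J_\chi$ for the characters $\chi:B_2\to\{\pm1\}$ and into further irreducible $B$-modules.
Then $a(B)$ is at most the product of the numbers $a(B|_J)$ over all these summands $J$.

On the further summands, Lemma \ref{Lem:irr} gives $a(B|_J)\leq2^{\dim J}$.
On an eigenspace of dimension $n$, it gives $a(B|_{J_\chi})\leq2\cdot3^{\lfloor n/2\rfloor}$.
Call $J_\chi$ \emph{large} if $a(B|_{J_\chi})>2^n$. This requires $n=2$ or $4$.
The non-trivial subgroups of $\GL_4(\Q)$ of odd order are $\Z/3\Z$, $\Z/5\Z$ and $(\Z/3\Z)^2$.
So there are two kinds of large eigenspaces:
\[
n=2,\;\; B|_{J_\chi}\cong\Z/6\Z;\;\;\;\;\;\; n=4,\;\; B|_{J_\chi}\cong\Z/6\Z\times\Z/3\Z.
\]
If their numbers are $x$ and $y$, then
\begin{equation}
\label{eq:xy}
a(B)\leq2^{10}(3/2)^x(9/8)^y,\;\;\;\; 2x+4y\leq10.
\end{equation}

We claim that $x\leq1$.
Let $J_\chi$ be a large plane.
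Since $|B_2|$ is invertible in $\Z_3$, the lattice $(S\cap J_\chi)\otimes\Z_3$ is an orthogonal summand of $S_3$.
It is a multiple of $A_2\otimes\Z_3$, hence not unimodular.
So $\chi$ occurs in $A/3A$, which is a quotient of $T^\vee/3T^\vee$.
If there were two such characters $\chi\neq\chi'$, then $A/3A=T^\vee/3T^\vee$, and $B_2$ would act on it with determinant $\chi\chi'\neq1$.
This contradicts the definition of $\Gamma^+$.

Now \eqref{eq:xy} gives $a(B)\leq1728$ unless $(x,y)=(1,2)$.
In that case $B$ embeds into the group $(\Z/2\Z)^3\times(\Z/3\Z)^5$ of order $1944$.
Note that $G$ is a subquotient of $O(I_2)$, and that the kernel of $O(I_2)\to O(\bar E)$ is a pro-$2$ group.
So a Sylow $3$-subgroup of $G$ is a subquotient of one of $O(\bar E)$.
The latter has order $3^5$, as $|O(\bar E)|=2^{21}\cdot3^5\cdot5^2\cdot7\cdot17\cdot31$.
It is not abelian, as $O(\bar E)$ contains $W(E_6)$.
Hence $B$ does not contain $(\Z/3\Z)^5$, and $|B|\leq972$.
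\end{proof}

\subsection{Proof of Theorem \ref{thm:opt} (ii)}

If $(u,g)\in\Gamma$ acts on $A$ as $\pm1$, then $(\pm u,1)\in\Gamma_0$ has the same image under $\rho$.
So $\rho(\Gamma)/\rho(\Gamma_0)$ is a quotient of $\bar\Gamma/\{\pm1\}$, where $\bar\Gamma$ is the image of $\Gamma$ in $O(A)$.
If $2A=0$, then $|O(A)|\leq6$.
Otherwise $-1\neq1$ in $\bar\Gamma$, and $|\bar\Gamma|/2$ is at most the order of the image of $\Gamma^+$.
This image is a quotient of $G$, and it is abelian because $SO(\hat T)$ is.
Proposition \ref{Prop:ab} thus gives $[F(Y):M(Y)]\leq1728$.

We now construct surfaces attaining the bound.
Let $m=5\cdot7\cdot11$.
Choose primes $b_1,\dots,b_4$ with $b_i\equiv1\bmod 12mb_1\cdots b_{i-1}$, and let $b$ be their product.
Let $R$ be the overlattice of $A_2(5)+A_2(7)$ generated by $(\lambda,\lambda)$, where $\lambda$ is a minimal vector of $A_2^\vee$.
This vector has square $8$, so $R$ is even of determinant $35^2$. Put
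\[
T=\langle m,3bm\rangle,\;\;\;\; S(-1)=A_2(11)+R+\langle b_1,b_2,b_3,b_4\rangle.
\]
These two lattices have isomorphic discriminant bilinear forms:
\begin{itemize}
\item at $3$, both forms are $\langle1/3\rangle$;
\item at $p\mid m$, both come from $p$ times a unimodular binary lattice of determinant $3$ up to squares;
\item at $b_i$, they agree because $3mb/b_i$ is a square modulo $b_i$ by quadratic reciprocity.
\end{itemize}
As $T$ is odd and $S$ has no vector of square $-1$, we obtain a singular Enriques surface $Y$ by \ref{ss:glue}.

Consider the rotations of order $3$ of the three planes $A_2(5),A_2(7),A_2(11)$, and the sign changes on the six summands $A_2(11),R,\langle b_i\rangle$.
They generate a subgroup of $O(S)$ of order $3^3\cdot2^6=1728$.
Its elements have determinant $1$ on the $p$-part of $A$ for $p\mid m$ and act as $\pm1$ on each other primary part.
So they are induced by $SO(\hat T)$.
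Next consider a simultaneous root reflection in all three planes.
It has determinant $-1$ on the $p$-part of $A$ for $p\mid m$.
At all other primes it acts trivially, as does the reflection in the first basis vector of $T$.
So it lies in the image of $\Gamma$ as well.

Together these isometries generate a group of order $3456$ which contains $-1$ and acts faithfully on $A$.
Its preimage $\Gamma'\subset\Gamma$ therefore acts faithfully on $\hat T$.
Since $SO(T)=\{\pm1\}$, we get $\Gamma'\cap\ker\rho=\{\pm1\}$.
The fixed field of $\rho(\Gamma')$ thus has index $1728$ in $F(Y)$. By the upper bound, it equals $M(Y)$.

Finally, $I_2=T_2+S_2$ because $\det T$ is odd.
The three non-zero classes of $T/2T$ have different squares modulo $4$, so $\Gamma'$ fixes them.
Hence $\Gamma'$ acts on the non-degenerate subspace $(A_2/2A_2)^3\subset\bar E$ through $W(A_2)^3$, and trivially on its orthogonal complement.
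By Witt's theorem and the inclusion $A_2^3\subset E_8$, the image of $\Gamma'$ is liftable.
Corollary \ref{Cor:crit} gives a model of $Y$ over $M(Y)$.
Varying the $b_i$ produces infinitely many such surfaces. \qed

\section{Obstructions to descent}
\label{s:obs}

So far the homomorphism $\psi$ of Proposition \ref{Prop:crit} has always existed.
We now construct a surface for which it does not.
The point is that $O(\bar E)$ has elements of order $45$, while $O^+(E)$ has none.

\subsection{The surface}

For $n=5,9$, let $R^0_n$ be the root lattice $A_4$, respectively $E_6$.
Its Weyl group contains an element $\zeta_n$ whose characteristic polynomial is the $n$-th cyclotomic polynomial.
The elements
\[
\pi_5=7+2(\zeta_5+\zeta_5^{-1}),\;\;\;\;\pi_9=3-(\zeta_9+\zeta_9^{-1})
\]
of the real cyclotomic fields are totally positive of norm $p_5=31$ and $p_9=19$.
Let $R^n$ be the group $R_n^0$ with the twisted form $(\pi_nx)\cdot y$.
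This lattice is even and positive definite, and $\zeta_n$ is an isometry of it.

The element $\pi_n$ acts as the identity on the discriminant group of $R_n^0$.
So the discriminant bilinear form of $R^n$ is the sum of $\langle4/5\rangle$, respectively $\langle1/3\rangle$, and a plane over $\F_{p_n}$.
On this plane, $\zeta_n$ has two mutually inverse eigenvalues of order $n$ in $\F_{p_n}$.
The eigenlines are isotropic, so the plane is hyperbolic.

Let $m=19\cdot31=589$ and
\[
T=\langle3m,5m\rangle,\;\;\;\; S(-1)=R^5+R^9.
\]
We have $m\equiv1\bmod3$ and $m\equiv4\bmod5$, and $-15$ is a square modulo $19$ and modulo $31$.
Hence the discriminant bilinear forms agree, and \ref{ss:glue} gives a singular Enriques surface $Y$.
Here $I_2=T_2+S_2$ with $S$ even.
So $T$ contains a characteristic vector of $I$, and $\bar E=S/2S$.
In particular $\alpha_Y\neq0$, $d=-15m^2$ and $F(Y)=H(d)$.

\subsection{Proof of Theorem \ref{thm:no}}

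Define $g_n\in\Gamma$ as follows.
On $S$ it acts by $\zeta_n$ on $R^n$ and trivially on the other summand.
On $T_{p_n}$ it is the rotation of order $n$ with the same action on $A$, and on all other $T_p$ it is trivial.
The abelian group $\Gamma_0\times\langle g_5\rangle\times\langle g_9\rangle$ acts faithfully on $\hat T$ and trivially on the $3$-part of $A$.
Since $SO(T)=\{\pm1\}$, the map $\rho$ is injective on it.
So $\rho(g_n)$ has order $n$ in $\Gal(H(d)/K)$. Let $L_n\subset H(d)$ be its fixed field.

The prime $2$ is unramified in $\Q(\zeta_n)$, so $\pi_n=\mu\bar\mu$ for some unit $\mu\in\Z_2[\zeta_n]$.
Multiplication by $\mu$ is a $\zeta_n$-equivariant isometry $R^n\otimes\Z_2\cong R_n^0\otimes\Z_2$.
By Witt's theorem, the image of $g_n$ in $O(\bar E)$ is conjugate to the reduction of $\zeta_n\in W(R_n^0)\subset W(E_8)$.
The group $\Gamma_0$ acts trivially on $\bar E$.
Hence Corollary \ref{Cor:crit} applies to $\Gamma_0\times\langle g_n\rangle$, and $Y$ has models over $L_5$ and over $L_9$.

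Suppose that $Y$ has a model over $L=L_5\cap L_9$, and let $\phi,\psi$ be as in Proposition \ref{Prop:crit}.
Choose $\sigma\in G_L$ generating $\Gal(H(d)/L)\cong\Z/45\Z$, and represent $\phi(\sigma)$ by $g\in\Gamma$.
By continuity, $\psi(\sigma)$ has finite order $k$.
Then $g^k$ is trivial on $S/2S$.
By Minkowski's lemma, $g^{2k}$ is trivial on $S$, i.e.~$g^{2k}\in\Gamma_0$.
Thus $\sigma^{2k}$ fixes $H(d)$, and $45\mid k$.

On the other hand, an element of finite order in $O^+(E)$ fixes a vector of positive square, namely the sum over an orbit in the positive cone.
So a power of $\psi(\sigma)$ gives an element of order $45$ in $\GL_9(\Q)$.
But such an element requires dimension at least $\varphi(5)+\varphi(9)=10$.
This contradiction shows that $Y$ has no model over $L$, and hence none over $M(Y)\subset L$. \qed

\subsection{Classification problems}

Hulek and Sch\"utt ask for all singular Enriques surfaces over $\Q$ \cite[\S6.2]{HS}.
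Proposition \ref{Prop:crit} turns this into a question on lattices and Galois embedding problems, but we have not carried out the enumeration.
Nor does our proof of Theorem \ref{thm:opt} (i) give a numerical threshold for $|d|$.
This leaves the following finite problem.

\begin{Problem}
Determine the pairs $(X,\alpha)$ for which no associated Enriques surface has field of moduli $F(Y)$.
\end{Problem}

\end{document}
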